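\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\emb}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\inte}{int}

\title{Every embedding number is realized by a homology sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The embedding number of a 3-manifold is the least $n$ for which it embeds smoothly in $\#_nS^2\times S^2$. We prove that every nonnegative integer is the embedding number of an integral homology sphere, and we determine which values occur for each Rokhlin invariant. Aceto, Golla, and Larson had obtained the multiples of 24 assuming the 11/8-Conjecture; our result is unconditional. The odd values cannot be detected by the Betti numbers of fillings. To realize them we extend a theorem of Taubes to indefinite 4-manifolds: for every $m$ there is a homology sphere whose fillings with $H_1=0$ have minimal $b^+$ equal to $m$, and none of the fillings attaining the minimum is simply connected.
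\end{abstract}

\maketitle

\section{Introduction}\label{intro}

How large must a simply connected spin 4-manifold be in order to contain a given homology 3-sphere? In the topological category $S^4$ is always enough, by work of Freedman~\cite{F}. To measure the failure of this statement in the smooth category, Aceto, Golla, and Larson~\cite{AGL} introduced the \emph{embedding number} $\emb(Y)$, the least $n$ such that $Y$ embeds smoothly in $\#_nS^2\times S^2$. Earlier work of Kawauchi~\cite{Kaw} gives arbitrarily large exact values among 3-manifolds with large first Betti number. For integral homology spheres, the values $2$, $8$, and $10$ are realized in~\cite{AGL} by Brieskorn spheres, and Furuta's 10/8-Theorem~\cite{Fur01} is used to show that $\emb$ is unbounded. That paper also constructs rational homology spheres with $\emb=6n$ and integral homology spheres with $\emb=24n$, but both calculations depend on the 11/8-Conjecture.

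There has been recent progress in two directions. Daemi, Liu, and Miller Eismeier~\cite{DLME} proved that Fr\o yshov's mod 2 instanton invariant $q_3$ satisfies $-b^+(W)\le q_3(Y')-q_3(Y)\le b^-(W)$ for every cobordism $W\colon Y\to Y'$ of homology spheres with no 2-torsion in $H_1(W)$, and deduced that Dehn surgery numbers of homology spheres are unbounded. McDonald~\cite{McD22,McD26} found the first homology spheres with $\emb=1$. His obstruction comes from Daemi's refinement~\cite{Dae} of Taubes's theorem~\cite{Tau} that $\Sigma(2,3,5)\#-\Sigma(2,3,5)$ bounds no simply connected definite 4-manifold.

In this paper we determine the range of $\emb$ on integral homology spheres, with no appeal to the 11/8-Conjecture. \emph{Every $n\ge0$ is the embedding number of an integral homology sphere with trivial Rokhlin invariant, and the embedding numbers of those with nontrivial Rokhlin invariant are exactly the integers $n\ge 8$} (Theorem~\ref{main}). Our examples are different from those of~\cite{AGL}, and we prove nothing about the conjecture itself.

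Even and odd values behave quite differently. For even values it is enough to combine a lower bound on $b^+$ of fillings (Corollary~\ref{bplus}) with the idea, taken from~\cite{AGL}, of cutting a handlebody along a summand of its intersection form. Lower bounds of this kind are due to Daemi, Liu, and Miller Eismeier, although we derive the one we need directly. No such bound can certify an odd value. Indeed, if $\emb(Y)=n$ is odd, then one side of $Y$ in $\#_nS^2\times S^2$ has $b_2\le n-1$, because even unimodular forms have even rank. After doubling and stabilizing, $Y$ lies in a spin 4-manifold with the homology of $\#_{n-1}S^2\times S^2$. Following McDonald's strategy for $n=1$, we obstruct simple connectivity by finding an $SU(2)$ representation of $\pi_1(Y)$ that must extend over both sides. The main new ingredient is a theorem that produces such representations for arbitrary $b^+$ (Theorems~\ref{flat} and~\ref{taubes}); the results of Taubes and Daemi concern $b^+=0$.

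Section~\ref{general} contains the handle constructions that give our upper bounds. In Section~\ref{seifert} we build cobordisms between Seifert fibered homology spheres whose smallest positive Chern--Simons invariants balance exactly. In Section~\ref{gauge} we use this balance to find flat connections. The argument is a mod 2 count near an obstructed trivial connection, a method that goes back to Donaldson~\cite{Don86}; see~\cite{Fro,DLME} for mod 2 instanton Floer theory. The embedding numbers are calculated in Section~\ref{exact}.

\section{Preliminaries and general constructions}\label{general}

All manifolds are smooth and oriented, and homology has integer coefficients. If $Y$ is a nonempty disjoint union of homology 3-spheres, a \emph{filling} of $Y$ will always mean a compact connected 4-manifold $U$ with $\partial U=Y$ and $H_1(U)=0$. The intersection form of a filling is unimodular, and it is even if and only if the filling is spin. For $Y$ connected and $U$ spin, the Rokhlin invariant is $\mu(Y)=\sigma(U)/8 \bmod 2$.

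When two 4-manifolds are glued along a homology sphere, their first homology groups and their intersection forms add. In particular, a homology sphere $Y$ in a closed simply connected spin 4-manifold splits it as $U_1\cup_Y-U_2$, where $U_1$ and $U_2$ are spin fillings of $Y$.

We write $H$ for the hyperbolic form and $E_8$ for the \emph{positive} definite even unimodular form of rank 8. For $k,j\ge0$ let
\[
\Lambda_{k,j}=kE_8\oplus jH .
\]
This form has rank $8k+2j$, signature $8k$, and $b^+=8k+j$.

\begin{definition}
A filling $V$ is \emph{$b^+$-minimizing} if no filling of $\partial V$ has smaller $b^+$.
\end{definition}

This property is preserved by blowing up, that is, by connected sum with $\overline{\CP}{}^2$.

\begin{lemma}\label{rank}
Let $V$ be $b^+$-minimizing with $b^+(V)=8k+j$, where $0\le j\le7$. Suppose that $X\subset\inte V$ is a filling of a homology sphere $Y$ with intersection form $\Lambda_{k,j}$. Then every filling $U$ of $Y$ has $b^+(U)\ge 8k+j$. If $U$ is spin, then $b_2(U)\ge 8k+2j$, and equality forces $b^+(U)=8k+j$.
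\end{lemma}

\begin{proof}
The complement $C=V\setminus\inte X$ has $H_1(C)=0$ and $b^+(C)=0$. So $C\cup_YU$ is a filling of $\partial V$, and $b^+(U)=b^+(C\cup_YU)\ge 8k+j$. If $U$ is spin, Rokhlin's theorem gives $\sigma(U)\equiv8k\pmod{16}$. When $\sigma(U)\ge8k+16$ we have $b_2(U)>8k+2j$. Otherwise $\sigma(U)\le 8k$, and
\[
b_2(U)=2b^+(U)-\sigma(U)\ge 2b^+(U)-8k\ge 8k+2j .\qedhere
\]
\end{proof}

The next proposition produces such submanifolds $X$, with control on the fundamental groups of both sides. Its use of cancelling pairs to adjust relators is familiar from the work of Stong~\cite{Sto}. The final surgery on a loop disjoint from $Y$ is as in~\cite{McD26}.

\begin{proposition}\label{carve}
Let $V$ be a filling with $b^+(V)=8k+j$, and suppose that $\pi_1(V)$ is normally generated by $w$ elements, where $w\in\{0,1\}$. Then some iterated blow-up $\widehat V$ of $V$ splits along a homology sphere as $\widehat V=X\cup_YC$, with $X\subset\inte\widehat V$, so that:
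\begin{enumerate}
\item $X$ is a filling of $Y$ with intersection form $\Lambda_{k,j}$;
\item $\pi_1(C)\to\pi_1(\widehat V)$ is an isomorphism, and $\pi_1(Y)\to\pi_1(C)$ is onto;
\item $\emb(Y)\le 8k+2j+w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $n_0=8k+2j$, and let $Q$ be the standard block matrix of $\Lambda_{k,j}$. We first show that, after blowing up, there are classes $u_1,\dots,u_{n_0}\in H_2(V)$ with Gram matrix $Q+I$. They need not be independent. We may assume that $n_0>0$, so that after blowing up the intersection form is $(8k+j)\langle1\rangle\oplus N\langle-1\rangle$, with $N$ as large as we like. For each block $H+I$ we use a generator of one summand $\langle 1\rangle$ twice. Let $e_1,\dots,e_{8k}$ generate the other positive summands, and let $A=kE_8+I$. For a large integer $c$ the matrix $c^2I-A$ is diagonally dominant. It is then a sum of matrices $vv^T$, where each $v$ has one or two nonzero entries, equal to $\pm1$. Hence $A-c^2I$ is the Gram matrix of some vectors $v_1,\dots,v_{8k}$ in $N\langle-1\rangle$, and the vectors $ce_i+v_i$ have Gram matrix $A$.

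Choose a handle decomposition of this blow-up with one 0-handle, 1-handles $x_1,\dots,x_g$, and no 4-handles. If $w=1$, we add a cancelling pair of a 1-handle and a 2-handle to arrange that $x_1$ normally generates $\pi_1(V)$. Write $\pi_1(V)=F/R$, with $F$ free on the $x_i$. We choose $r_1,\dots,r_g\in R$ as follows. If $w=0$, let $r_i=x_i$. If $w=1$, choose
\[
r_1\equiv x_1 \bmod [F,F],\qquad r_i\equiv x_i \bmod \langle\!\langle x_1\rangle\!\rangle\quad (i\ge2),
\]
which is possible because $F/R$ is perfect and normally generated by $x_1$. In both cases the $r_i$ form a basis of $F/[F,F]$.

Introduce $g+n_0$ cancelling pairs of 2- and 3-handles, and slide the new 2-handles over the old ones. By choosing the bands suitably, we make the attaching circles of the first $g$ new handles represent $r_1,\dots,r_g$. We make the cores of the other $n_0$ into cellular cycles representing $u_1,\dots,u_{n_0}$. Now add a $(-1)$-framed meridian to each of these $g+n_0$ handles, and lower the framing of that handle by one. This amounts to $g+n_0$ further blow-ups, and we call the result $\widehat V$. Let $X$ be the union of the 0-handle, the 1-handles, and the $g+n_0$ new 2-handles, without their meridians. We push $X$ into the interior, and let $C$ be the closure of its complement.

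By the choice of the $r_i$ we have $H_1(X)=0$, and $H_2(X)$ is freely generated by the last $n_0$ cores. Their intersection matrix is $(Q+I)-I=Q$. As $X$ has no 3-handles, $Y=\partial X$ is connected, and as $Q$ is unimodular, $Y$ is a homology sphere. This proves (1).

Turning $X$ upside down, we obtain $\widehat V$ from $C$ by attaching 2-handles along the belt circles of the 2-handles of $X$, followed by handles of higher index. Each belt circle is isotopic in $Y$ to one of the $(-1)$-framed meridians, and so bounds a disk in $C$. Thus $\pi_1(C)\cong\pi_1(\widehat V)$. The maps $\pi_1(Y)\to\pi_1(X)\to\pi_1(\widehat V)$ are onto, since $X$ has no 3-handles and contains all the 1-handles. This proves (2).

Finally, $X\times[0,1]$ is a spin 5-dimensional handlebody whose boundary contains $Y\times\{\frac12\}$. If $w=1$, we attach one more 2-handle along a copy of the loop $x_1$ in $\inte X\times\{1\}$, framed so that the spin structure extends. The new boundary still contains $Y$, and the new handle cancels $x_1$. Homotopic links in a 4-manifold are isotopic, so the handles $r_i$ with $i>w$ cancel all the remaining 1-handles. We are left with a spin manifold obtained from $B^5$ by attaching $n_0+w$ handles of index 2. This manifold is $\natural_{n_0+w}S^2\times D^3$, which proves (3).
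\end{proof}

\section{Seifert fibered homology spheres}\label{seifert}

We orient $\Sigma=\Sigma(a_1,\dots,a_l)$ as the boundary of its canonical negative definite plumbing, and write
\[
a(\Sigma)=a_1\cdots a_l,\qquad \kappa(\Sigma)=\frac1{4a(\Sigma)} .
\]
We denote the trivial $SU(2)$ connection on a homology sphere by $\theta$; every other flat connection is irreducible. The Chern--Simons invariant $\cs\in\R/\Z$ is normalized so that $\cs(\theta)=0$, and so that an instanton on $\R\times\Sigma$ from $\gamma$ to $\gamma'$ has energy $\frac1{8\pi^2}\int \operatorname{tr}(F\wedge F)\equiv\cs(\gamma)-\cs(\gamma')$. For example, the nonzero values on $\Sigma(2,3,5)$ are $\frac1{120}$ and $\frac{49}{120}$. We need the following facts.
\begin{itemize}
\item[(S1)] Every flat connection on $\Sigma$ has $\cs\equiv e^2\kappa(\Sigma)$ for some integer $e$. If $l=3$, then all flat connections are nondegenerate, and for an irreducible one $e$ is divisible by none of $a_1,a_2,a_3$~\cite[Sections 2 and 3]{FS90}.
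\item[(S2)] If the central weight of the plumbing is $-b$, then the Fintushel--Stern invariant of~\cite{FS85} is $R(\Sigma)=2b-3$~\cite{NZ}.
\end{itemize}

\begin{definition}
Let $\Sigma_0,\dots,\Sigma_m$ be Seifert fibered homology spheres, each with three singular fibers and with $R=1$. Put $\kappa_i=\kappa(\Sigma_i)$ and $\kappa=\sum\kappa_i$. The family is \emph{gapped} if $\kappa<1$ and, for each $i$, no irreducible flat connection on $\Sigma_i$ has Chern--Simons invariant congruent to a number in $[-\kappa,\kappa_i)$.
\end{definition}

Such gaps can be arranged using quadratic residues.

\begin{lemma}\label{gap}
Let $c$ be a positive integer. Suppose that $\Sigma$ has three singular fibers, one of prime multiplicity, and that $a(\Sigma)$ has a prime factor $p\equiv-1\pmod{8\cdot c!}$. Then no irreducible flat connection on $\Sigma$ has Chern--Simons invariant congruent to a number in $[-c\,\kappa(\Sigma),\kappa(\Sigma))$.
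\end{lemma}

\begin{proof}
Otherwise (S1) gives $e^2\equiv-t\pmod{4a(\Sigma)}$ with $0\le t\le c$. If $t=0$, then the prime multiplicity divides $e$, contrary to (S1). By quadratic reciprocity every prime that is at most $c$ is a nonzero square modulo $p$, whereas $-1$ is not a square. This excludes $1\le t\le c$.
\end{proof}

Next we describe the representations that we will look for. Identify $SO(3)=SU(2)/\pm1$ with $\RP^3$, and let it act on $SU(2)$ by conjugation. Translations of $SO(3)$ are projective transformations, and the cosets of its circle subgroups are projective lines. A \emph{plane} will mean a projective plane in $\RP^3$.

\begin{definition}
Let $Z$ be a connected 4-manifold whose boundary includes $-\Sigma_0,\dots,-\Sigma_m$. Fix irreducible representations $\alpha_i\colon\pi_1(\Sigma_i,z_i)\to SU(2)$, paths $\ell_i$ from a base point $z\in\inte Z$ to $z_i$, and planes $\Pi_1,\dots,\Pi_m$. A representation $\rho\colon\pi_1(Z,z)\to SU(2)$ is \emph{adapted} if there are $f_0,\dots,f_m\in SO(3)$ such that $\rho$ restricts along $\ell_i$ to $f_i\alpha_if_i^{-1}$, and
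\[
f_{i-1}^{-1}f_i\in\Pi_i\qquad(1\le i\le m).
\]
\end{definition}

\begin{proposition}\label{cobordism}
For every $m\ge0$ there are a gapped family $\Sigma_0,\dots,\Sigma_m$, a Seifert fibered homology sphere $\Sigma$ with $\kappa(\Sigma)=\sum\kappa_i$, and a filling $W_m$ of $\Sigma\sqcup-\Sigma_0\sqcup\dots\sqcup-\Sigma_m$ such that:
\begin{enumerate}
\item $b_2(W_m)=m$, and $-\Sigma$ has a simply connected filling $P$ with $b^+(P)=1$;
\item $\pi_1(\Sigma)\to\pi_1(W_m)$ is onto, and $\pi_1(W_m)$ is normally generated by one element;
\item for any irreducible $\alpha_0,\dots,\alpha_m$ there are paths and planes for which $\pi_1(W_m)$ has at most one adapted representation up to conjugacy.
\end{enumerate}
\end{proposition}

We will obtain the $\Sigma_i$ by cutting $\Sigma$ along vertical tori. Call a list of fractions $s_i=b_i/a_i\in(0,1)$, where $1\le i\le l$ and $l\ge3$, \emph{admissible} if
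\[
s_1+\dots+s_l=1+\frac1a,\qquad a=a_1\cdots a_l .
\]
Clearing denominators shows that the fractions are then reduced and that the $a_i$ are pairwise coprime. Let $S(s_1,\dots,s_l)$ be the result of surgery on a $(+1)$-framed unknot and $l$ meridians with coefficients $1/s_i$. Its Euler number is $1-\sum s_i=-1/a$, so it is $\Sigma(a_1,\dots,a_l)$. One Rolfsen twist on each meridian changes the coefficients to $1-l$ and $-1/(1-s_i)<-1$. Thus the central weight of the plumbing is $-(l-1)$, and (S2) gives $R=1$ when $l=3$.

\begin{lemma}\label{split}
Let $(s_1,\dots,s_l)$ be admissible with $l\ge4$, and put $u=a_1a_2$ and $v=a_3\cdots a_l$. There is a fraction $s$ with denominator $u+v$ such that $(s_1,s_2,s)$ and $(1-s,s_3,\dots,s_l)$ are admissible. The corresponding manifolds $S'$ and $S''$, together with $S=S(s_1,\dots,s_l)$, satisfy $\kappa(S')+\kappa(S'')=\kappa(S)$. Moreover, there is an orientation-reversing diffeomorphism between tubular neighborhoods of their fibers of multiplicity $u+v$, and gluing the exteriors of these fibers by it yields $S$.
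\end{lemma}

\begin{proof}
Write $s_1+s_2=c/u$ and $s_3+\dots+s_l=d/v$. Then $cv+du=uv+1$, so $0<c<u$ and $0<d<v$. The number $s=(u-c+d)/(u+v)$ lies in $(0,1)$, and
\[
\frac cu+s=1+\frac1{u(u+v)},\qquad (1-s)+\frac dv=1+\frac1{v(u+v)} .
\]
So both lists are admissible. The formula for $\kappa$ is the identity
\[
\frac1{u(u+v)}+\frac1{v(u+v)}=\frac1{uv}.
\]
The two new fibers have opposite Seifert invariants modulo 1, so their fibered neighborhoods are identified by a map that reverses the orientation of the base. The glued exteriors fiber over $S^2$ with the same singular fibers as $S$. The Euler number is the sum of those of $S'$ and $S''$, which is $-1/uv$ by the same identity. Hence the result is $S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cobordism}]
Let $q_0=5$ and $b_0=1$. Writing $D_i=q_0\cdots q_i$, choose inductively a prime $q_i\equiv1\pmod{D_{i-1}}$ and put $b_i=4(q_i-1)/D_{i-1}$. Then $0<b_i<q_i$, and by induction $\sum_{i=0}^m b_i/q_i=1-4/D$, where $D=D_m$. For a positive odd integer $\tau$, to be chosen below, let
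\[
y=\frac{D\tau+1}2,\qquad y'=\frac{D\tau-1}2 .
\]
Since $\tau/y+\tau/y'=4/D+1/(Dyy')$, the list $(\tau/y,\,b_0/q_0,\dots,b_m/q_m,\,\tau/y')$ is admissible. Let $\Sigma$ be the corresponding homology sphere. Applying Lemma~\ref{split} $m$ times, always to the first two entries of what remains, we obtain manifolds
\[
\Sigma_i=\Sigma(y_i,q_i,y_{i+1})\qquad(0\le i\le m)
\]
with $R(\Sigma_i)=1$ and $\kappa=\sum\kappa_i=\kappa(\Sigma)<1$. Here $y_0=y$, $y_{m+1}=y'$, and $y_{i+1}=y_iq_i+q_{i+1}\cdots q_my'$ for $i<m$.

Each $y_i$ is a nonzero linear combination of $y$ and $y'$, with nonnegative integer coefficients that do not depend on $\tau$. It follows that the ratios $\kappa/\kappa_i=y_iq_iy_{i+1}/(Dyy')$ are bounded by an integer $c$ independent of $\tau$. It also follows that each $2y_i$ is an integer polynomial of degree one in $\tau$. Choose distinct primes $p_0,\dots,p_m\equiv-1\pmod{8\cdot c!}$ that divide none of the leading coefficients of these polynomials. By the Chinese remainder theorem there is a positive odd $\tau$ with $p_i\mid y_i$ for $0\le i\le m$. For this $\tau$ the family is gapped, by Lemma~\ref{gap}.

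For $1\le i\le m$, let $\phi_i\subset\Sigma_{i-1}$ and $\phi_i'\subset\Sigma_i$ be the fibers of multiplicity $y_i$. Form $W_m$ from $\bigsqcup\Sigma_i\times[0,1]$ by identifying a solid torus around $\phi_i\times\{1\}$ with one around $\phi_i'\times\{1\}$, as in Lemma~\ref{split}. Its boundary is as required, and the Mayer--Vietoris sequence gives $H_1(W_m)=0$ and $b_2(W_m)=m$. The mirror of our surgery diagram for $\Sigma$ has central framing $-1$, and its other coefficients are less than $-1$. Expanding these as continued fractions gives a star-shaped plumbing $P$ with boundary $-\Sigma$. Its legs are negative definite and the Euler number of $-\Sigma$ is positive, so $b^+(P)=1$. This proves (1).

With suitable paths $\ell_i$ and suitable basings of the fibers, $\pi_1(W_m)$ is the free product of the groups $\pi_1(\Sigma_i)$ modulo the relations $\phi_i=\phi_i'$. Loops and paths in $\Sigma_i$ can be pushed off the fibers, so $\pi_1(\Sigma)\to\pi_1(W_m)$ is onto. Any singular fiber normally generates $\pi_1(\Sigma_i)$. Indeed, killing it also kills the regular fiber, and leaves a cyclic group whose order divides the other two multiplicities. So killing one singular fiber of $\Sigma_0$ kills $\pi_1(\Sigma_0)$, then $\phi_1'$, then $\pi_1(\Sigma_1)$, and so on. This proves (2).

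Since $\phi_i'$ normally generates and $\alpha_i$ is irreducible, $\alpha_i(\phi_i')\ne\pm1$. An adapted representation of $\pi_1(W_m)$ is determined up to conjugacy by the elements $h_i=f_{i-1}^{-1}f_i$, and these satisfy
\[
h_i\,\alpha_i(\phi_i')\,h_i^{-1}=\alpha_{i-1}(\phi_i).
\]
The set of solutions $h_i$ is either empty or a coset of a circle subgroup, that is, a projective line. In the latter case we choose $\Pi_i$ not to contain this line, so that it meets the line exactly once. This proves (3).
\end{proof}

\section{Flat connections}\label{gauge}

This section is devoted to the following theorem.

\begin{theorem}\label{flat}
Let $\Sigma_0,\dots,\Sigma_m$ be a gapped family, and let $\Sigma$ be either $S^3$ or a Seifert fibered homology sphere with $\kappa(\Sigma)=\kappa$. There are irreducible representations $\alpha_i$ of $\pi_1(\Sigma_i)$, with $\cs(\alpha_i)\equiv\kappa_i$, that have the following property. If $Z$ is any filling of $\Sigma\sqcup-\Sigma_0\sqcup\dots\sqcup-\Sigma_m$ with $b^+(Z)\le m$, then $\pi_1(Z)$ has an adapted representation for every choice of paths and planes.
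\end{theorem}

Before giving the proof we record a consequence, which should be compared with the inequality of~\cite{DLME}.

\begin{corollary}\label{bplus}
If $\Sigma_0,\dots,\Sigma_m$ is a gapped family, then every filling of $-\Sigma_0\sqcup\dots\sqcup-\Sigma_m$ has $b^+\ge m+1$. The manifolds $W_m$ and $W_m\cup_\Sigma P$ are $b^+$-minimizing, with $b^+$ equal to $m$ and $m+1$ respectively, and the second is simply connected.
\end{corollary}

\begin{proof}
If a filling had $b^+\le m$, we could remove a ball and apply Theorem~\ref{flat} with $\Sigma=S^3$. The resulting flat connection would give $\kappa\equiv\sum\cs(\alpha_i)\equiv0\pmod 1$, whereas $0<\kappa<1$. This proves the first statement. Applying it to $Z\cup_\Sigma P$ shows that $b^+(Z)\ge m$ for every filling $Z$ of $\partial W_m$. The rest follows from Proposition~\ref{cobordism}(1) and (2).
\end{proof}

\subsection{Instantons}
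We attach cylindrical ends to $Z$, calling the ends $(-\infty,0]\times\Sigma_i$ \emph{incoming} and the end $[0,\infty)\times\Sigma$ \emph{outgoing}. An \emph{instanton} is a solution of the anti-self-duality equation, modified by a small holonomy perturbation, with flat limits on the ends. Its \emph{energy} is $\frac1{8\pi^2}\int\operatorname{tr}(F\wedge F)$. A \emph{trajectory} is a nonconstant instanton on a cylinder, taken up to gauge equivalence and translation. We never perturb on the outgoing end of $Z$, and the limit there will always be $\theta$.

We use the following standard analysis. See~\cite[Chapters 3--5]{Don02}, together with~\cite[Section 3]{Kro} and~\cite[Section 3]{KM} for the perturbations, and~\cite{ME} for a treatment of framed moduli spaces.

\begin{itemize}
\item[(A1)] \emph{Transversality.} On a homology sphere whose flat connections are nondegenerate, there are arbitrarily small perturbations of the Chern--Simons functional that vanish near the flat connections, create no new critical points, and make all trajectories regular. Such perturbations on the incoming ends extend to comparably small perturbations on $Z$ for which all irreducible instantons are regular.

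\item[(A2)] \emph{Index.} The trivial connection $\Theta$ on $Z$ has index $-3(1+b^+(Z))$. The index is additive under gluing along an irreducible nondegenerate limit, and gluing along $\theta$ adds a further $3$.

\item[(A3)] \emph{Compactness.} The energy of an instanton differs by at most $\eta$ from a sum of nonnegative terms, where $\eta\to0$ with the perturbation. These terms are the drops of the perturbed functionals along the incoming ends, and $\frac1{8\pi^2}\int|F|^2$ over the rest of the manifold. For a fixed energy less than 1 and small perturbations there is no bubbling, and every sequence of instantons with fixed limits has a subsequence of one of two kinds. Either it \emph{escapes}, meaning that translates going to infinity along the outgoing end converge to a nonflat finite-energy instanton on $\R\times\Sigma$, or it converges to a broken instanton of the same total energy. The latter consists of an instanton on $Z$ and a finite chain of trajectories on each incoming end. On an end with an empty chain the decay to the limit is uniformly exponential.

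\item[(A4)] \emph{Gluing.} Near a broken solution with regular pieces and nondegenerate limits, the space of broken and unbroken solutions is parametrized by the deformations of the pieces, the gluing parameters, and the neck lengths. A neck length may be infinite, in which case its gluing parameter is forgotten. The parametrization is a homeomorphism, and a diffeomorphism on each stratum. For solutions framed at a base point it is $SO(3)$-equivariant.
\end{itemize}

Fix a small perturbation on $\Sigma_i$ as in (A1). For a flat connection $\gamma$ with $\cs(\gamma)\equiv\kappa_i$, let $T(\gamma)$ be the space of trajectories from $\gamma$ to $\theta$ with energy $\kappa_i$. By (S1) the energy of every trajectory is a positive multiple of $\kappa_i$, so $T(\gamma)$ is compact. The next lemma is the argument of Furuta~\cite{Fur90} and Fintushel--Stern~\cite{FS90} (see also~\cite[Section 4]{Dae}). We recall it because we need the parity.

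\begin{lemma}\label{odd}
There is an irreducible flat connection $\alpha$ on $\Sigma_i$, with $\cs(\alpha)\equiv\kappa_i$, such that $T(\alpha)$ consists of an odd number of trajectories of index $1$.
\end{lemma}

\begin{proof}
The mapping cylinder $O$ of the Seifert fibration is a negative definite orbifold with boundary $\Sigma_i$. Give it a cylindrical end. On the orbifold $SO(3)$ bundle of~\cite{FS85}, the moduli space with limit $\theta$ has energy $\kappa_i$, has dimension $R(\Sigma_i)=1$, and contains exactly one reducible. After a small perturbation it is a 1-manifold whose only boundary point is this reducible. A bubble at a point with isotropy of order $q\ge1$ has energy at least $1/q>\kappa_i$, so there is no bubbling.

By the quantization of energy, a broken limit therefore contains a single trajectory, which lies in some $T(\gamma)$. Here $\gamma$ is irreducible, since $\cs(\gamma)\not\equiv0$. By regularity, the trajectory has index 1 and the piece on $O$ has index 0. By gluing, the number of ends of the moduli space is $\sum_\gamma n_\gamma|T(\gamma)|$, where $n_\gamma$ counts these index 0 solutions on $O$. The number of ends is odd, so one of the numbers $|T(\gamma)|$ is odd.
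\end{proof}

\subsection{A parity count}
Write $G=SO(3)$. We denote points of the cone on $G$ by $tg$, where $t\ge0$ and $g\in G$. The group $G$ acts freely, by left multiplication, on the join
\[
J=\Big\{(t_0g_0,\dots,t_mg_m):\sum t_i=1\Big\}.
\]
Given planes $\Pi_1,\dots,\Pi_m$, let $J_\Pi\subset J/G$ be the compact semialgebraic set defined by
\[
g_{i-1}^{-1}g_i\in\Pi_i\quad\text{whenever } t_{i-1}t_i\neq0 .
\]
The part $J_\Pi^\circ$ on which all $t_i$ are positive is the product of an open $m$-simplex with $\Pi_1\times\dots\times\Pi_m$, so it is a manifold of dimension $3m$. An equivariant map $\Psi\colon J\to\so(3)^m$ defines a section of a vector bundle of rank $3m$ over $J_\Pi$.

\begin{lemma}\label{parity}
Suppose that this section is continuous, has no zeros outside $J_\Pi^\circ$, and is smooth and transverse to zero on $J_\Pi^\circ$. Then it has an odd number of zeros.
\end{lemma}

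\begin{proof}
A stratum of $J/G$ on which exactly $s$ of the $t_i$ vanish has dimension $4(m-s)$. On it at least $m-2s$ of the conditions defining $J_\Pi$ remain, and they are independent. Therefore $J_\Pi\setminus J_\Pi^\circ$ is a compact polyhedron of dimension at most $3m-2$. By general position, any two sections as in the statement are joined by a homotopy with no zeros on this polyhedron. Making the homotopy transverse on $J_\Pi^\circ$ shows that their numbers of zeros have the same parity.

It remains to examine one section. Choose a unit vector $e\in\so(3)$ whose stabilizer $G_e$, a projective line, lies in none of the $\Pi_i$. Define the components of $\Psi$ by
\[
\Psi_i=t_{i-1}\,g_{i-1}e-t_i\,g_ie\qquad(1\le i\le m).
\]
On $J/G$ this vanishes exactly when all the $t_i$ are equal and every $h_i=g_{i-1}^{-1}g_i$ lies in $G_e$. It vanishes transversely, as we see by splitting $g_{i-1}^{-1}\Psi_i=t_{i-1}e-t_ih_ie$ into its components along $e$ and perpendicular to $e$. Each $\Pi_i$ meets $G_e$ transversely in one point. So the section has a single, transverse zero on $J_\Pi$.
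\end{proof}

\subsection{The cut-down moduli space}

\begin{proof}[Proof of Theorem~\ref{flat}]
On each $\Sigma_i$ fix a metric and a sequence of perturbations as in (A1), indexed by $\nu$ and tending to zero. There are finitely many flat connections on $\Sigma_i$. After passing to a subsequence, Lemma~\ref{odd} therefore holds with the same connection $\alpha_i$ for all $\nu$. These choices do not involve $Z$. Write $T_i=T(\alpha_i)$.

Now let $Z$, the paths $\ell_i$, and the planes $\Pi_i$ be given. Taking connected sums with $\CP^2$, we may assume that $b^+(Z)=m$. Extend the perturbations over $Z$ as in (A1), so that they still tend to zero. Until Step 5 we work with one large value of $\nu$.

\smallskip
\emph{Step 1: the strata.} For $I\subset\{0,\dots,m\}$, let $\M_I$ be the moduli space of instantons of energy $\sum_{i\in I}\kappa_i$ with limit $\alpha_i$ on the ends $i\in I$ and limit $\theta$ on all other ends. If $I$ omits $s$ indices, then by (A2) the index is
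\begin{equation}\label{dimension}
4|I|-3(1+m)=m+1-4s .
\end{equation}
For $I\ne\emptyset$ all these instantons are irreducible, so $\M_I$ is a manifold of this dimension. The space $\M_\emptyset$ has no irreducible points, because its index is negative. Since $H_1(Z)=0$, the only reducible flat connection is $\Theta$, and it has no infinitesimal deformations. It remains a solution by gauge equivariance, so $\M_\emptyset=\{\Theta\}$ for small perturbations. Put
\[
\M=\M_{\{0,\dots,m\}},\qquad \overline\M=\bigsqcup_I\Big(\M_I\times\prod_{i\notin I}T_i\Big),
\]
and give $\overline\M$ the topology of convergence to broken instantons.

Every sequence in $\M$ has a subsequence that either escapes or converges in $\overline\M$. To see this, consider a nonempty chain of trajectories on the $i$-th end of a broken limit. It starts at $\alpha_i$, and its total energy is at most $\kappa+\eta$, where we may assume $\eta<\kappa_i$. If we lift $\cs$ along the chain starting from $\kappa_i$, the later flat connections have strictly decreasing values in $[-\kappa,\kappa_i)$. Since the family is gapped, each of them is $\theta$, with value $0$. So the chain is a single element of $T_i$.

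\smallskip
\emph{Step 2: the trivial connection.} For small $\delta>0$ let
\[
K=\Big\{(t_0g_0,\dots,t_mg_m):\sum t_i\le\delta\Big\},
\]
stratified by the sets $I=\{i:t_i>0\}$. We claim that for each $B\in T_0\times\dots\times T_m$ there is a continuous equivariant map $\Psi_B\colon K\to\so(3)^m$ such that $\Psi_B^{-1}(0)/G$ is identified with a neighborhood of $(\Theta,B)$ in $\overline\M$. Moreover, on each stratum with $I\ne\emptyset$, the map $\Psi_B$ is smooth and transverse to zero, and the identification is a diffeomorphism into the corresponding stratum of $\overline\M$.

This is the usual obstructed gluing model (compare~\cite{Don86}), and it reduces to unobstructed gluing as follows. The $L^2$ harmonic self-dual forms make up a space of dimension $m$. By unique continuation there are self-dual forms $\omega_1,\dots,\omega_m$, supported in a small ball about $z$, that span a complement to the image of $d^+$. Consider pairs $(A,\xi)$, where $A$ is a connection framed at $z$ and $\xi\in\so(3)^m$. Extend each $\xi_r$ over the ball by radial parallel transport, and add $\sum\omega_r\otimes\xi_r$ to the instanton equation.

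The pair $(\Theta,0)$ is a regular isolated solution of this enlarged equation. The added term is supported away from the necks and depends on finitely many extra parameters, so the construction in (A4) applies to it unchanged. It parametrizes the solutions near $(\Theta,0,B)$ by $K$: the trajectory $B_i$ is glued in at distance $-\log t_i$, with gluing parameter $g_i\in SU(2)/\pm1$. Let $\Psi_B$ be the coordinate $\xi$. It is continuous on all of $K$, and its zeros are the framed instantons. Transversality at a zero is equivalent to regularity of that instanton. This proves the claim. We take $\delta$ small enough that these finitely many compact charts are disjoint.

\smallskip
\emph{Step 3: holonomy.} Extend $\ell_i$ by the ray $(-\infty,0]\times\{z_i\}$. Suppose that a framed instanton has limit $\alpha_i$ on the $i$-th end. Its limit is identified with our fixed representative of $\alpha_i$ uniquely up to sign, so parallel transport along the extended path defines an element $f_i\in G$. For a flat connection this is the element in the definition of an adapted representation. The function $f_i$ is equivariant and smooth on strata. By exponential decay, it is continuous on the union of the strata with $i\in I$.

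In the charts of Step 2 we normalize $g_i$ using the parallel transport of $B_i$ along $\R\times\{z_i\}$. The gluing correction is small in an exponentially weighted norm, so $f_i$ is uniformly close to $g_i$ when $\delta$ is small. We interpolate between the two along short geodesics in $G$, using a cutoff function of $\sum t_i$. In this way we modify $f_i$, inside the charts only, so that $f_i=g_i$ where $\sum t_i\le\delta/2$. The properties above are preserved. The functions $h_i=f_{i-1}^{-1}f_i$ do not depend on the framing, so they are defined on the strata of $\overline\M$ with $i-1,i\in I$.

Since $G$ acts transitively on itself, Sard's theorem gives translates $\Pi_i'$ of the $\Pi_i$, at distance less than $1/\nu$ from them, with the following property. On every stratum, those conditions $h_i\in\Pi_i'$ that are defined there are jointly transverse. By~\eqref{dimension},
\[
\mathcal N=\{A\in\M: h_i(A)\in\Pi_i'\text{ for }1\le i\le m\}
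\]
is a 1-manifold. If $I$ is nonempty and omits $s\ge1$ indices, then at least $m-2s$ conditions are defined on its stratum. They cut out a manifold of dimension at most
\begin{equation}\label{negative}
(m+1-4s)-(m-2s)=1-2s<0,
\end{equation}
which is therefore empty. It follows that the only possible limit points of $\mathcal N$ in $\overline\M\setminus\M$ are the points $(\Theta,B)$.

\smallskip
\emph{Step 4: counting ends.} Choose $\delta'\in(0,\delta/2)$ to be a regular value of $\sum t_i$ on $\mathcal N$ in every chart. Remove from $\mathcal N$ the parts on which $\sum t_i<\delta'$, and call the result $\mathcal N'$. Identify the level $\sum t_i=\delta'$ of $K$ with $J$. The boundary points of $\mathcal N'$ in the chart of $B$ are then the zeros of $\Psi_B$ on $J_{\Pi'}^\circ$. These zeros are transverse, and by~\eqref{negative} there are no other zeros on $J_{\Pi'}$. By Lemma~\ref{parity} their number is odd. The number of charts is $\prod|T_i|$, which is also odd.

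Thus $\mathcal N'$ is a 1-manifold with an odd number of boundary points, and so it is not compact. By Step 3 it is closed in $\overline\M$. By Step 1 it therefore contains an escaping sequence.

\smallskip
\emph{Step 5: removing the perturbation.} A nonflat finite-energy instanton on $\R\times\Sigma$ has energy at least $\kappa$. Indeed, its energy is positive and congruent to a difference of Chern--Simons invariants of flat connections. It is therefore an integer if $\Sigma=S^3$, and a multiple of $\kappa(\Sigma)=\kappa$ otherwise, by (S1).

An escaping sequence eventually leaves the compact charts of Step 2. So for each large $\nu$ we obtain an instanton $A_\nu$ of energy $\kappa$ whose unmodified holonomies $h_i(A_\nu)$ are within $1/\nu$ of $\Pi_i$, and which has energy at least $\kappa-1/\nu$ on $[\nu,\infty)\times\Sigma$. By (A3), all the other contributions to its energy tend to zero as $\nu\to\infty$. A subsequence then converges on compact sets, modulo gauge, to a flat connection $A$.

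On the $i$-th incoming end the drop of the functional tends to zero, so $A_\nu$ stays in an arbitrarily small neighborhood of $\alpha_i$. Since $\alpha_i$ is nondegenerate, the decay to $\alpha_i$ is exponential, uniformly in $\nu$. Hence $A$ has limit $\alpha_i$ on this end, and $h_i(A)=\lim h_i(A_\nu)\in\Pi_i$. The holonomy representation of $A$ is adapted.
\end{proof}

\section{Exact calculations for all embedding numbers}\label{exact}

We can now determine the possible pairs $(\mu,\emb)$.

\begin{theorem}\label{main}
Let $n\ge0$ be an integer and let $\mu\in\{0,1\}$. There is an integral homology sphere $Y$ with $\mu(Y)=\mu$ and $\emb(Y)=n$ if and only if $n\ge8\mu$. Moreover, $Y$ can be chosen so that it embeds in no closed simply connected spin $4$-manifold with $b_2<2n$.
\end{theorem}

For the odd values we need the following statement. When $m=0$, examples with fillings of this kind come from~\cite{Tau,Dae,McD22,McD26}.

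\begin{theorem}\label{taubes}
Let $m=8k+j$, where $k\ge0$ and $0\le j\le7$. There are a homology sphere $Y$ and an irreducible representation $\rho_Y\colon\pi_1(Y)\to SU(2)$ such that:
\begin{enumerate}
\item $Y$ has a filling with intersection form $\Lambda_{k,j}$, and $\emb(Y)\le8k+2j+1$;
\item every filling of $Y$ has $b^+\ge m$, and every spin filling has $b_2\ge8k+2j$, with equality only if $b^+=m$;
\item $\rho_Y$ extends over every filling of $Y$ with $b^+=m$.
\end{enumerate}
In particular, every simply connected filling of $Y$ has $b^+\ge m+1$.
\end{theorem}

\begin{proof}
By Corollary~\ref{bplus} and Proposition~\ref{cobordism}(2), we can apply Proposition~\ref{carve} to $V=W_m$ with $w=1$. We obtain a splitting $\widehat V=X\cup_YC$ for which (1) holds, and (2) follows from Lemma~\ref{rank}.

Take the $\alpha_i$ from Theorem~\ref{flat}, and the paths and planes from Proposition~\ref{cobordism}(3). Then $\pi_1(W_m)$ has an adapted representation $\rho$, which is unique up to conjugacy. Since $\widehat V$ is obtained from $C$ by attaching handles of index at least 2, we may move the base point and the paths into $C$. Since $\pi_1(C)\cong\pi_1(\widehat V)=\pi_1(W_m)$, we can regard $\rho$ as the unique adapted representation of $\pi_1(C)$. Let $\rho_Y$ be its restriction to $Y$. It is irreducible, because $\rho$ is irreducible and $\pi_1(Y)\to\pi_1(C)$ is onto.

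Let $U$ be a filling of $Y$ with $b^+(U)=m$. Then $Z=C\cup_YU$ is a filling of $\partial W_m$ with $b^+(Z)=m$, so $\pi_1(Z)$ has an adapted representation by Theorem~\ref{flat}. Its restriction to $C$ is adapted, and after conjugation it equals $\rho$. Its restriction to $U$ then extends $\rho_Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The necessity of $n\ge8\mu$ was observed in~\cite{AGL}. If $\mu(Y)=1$, then both sides of $Y$ in $\#_nS^2\times S^2$ have $|\sigma|\ge8$, and so $2n\ge16$.

Conversely, suppose that $n\ge8\mu$, and write
\[
n=8k+2j+w,\qquad k\ge0,\quad k\equiv\mu \pmod 2,\quad 0\le j\le7,\quad w\in\{0,1\}.
\]
Put $m=8k+j$. Each example below has a filling with form $\Lambda_{k,j}$, and therefore has Rokhlin invariant $\mu$.

Suppose first that $w=0$. If $n=0$ we take $Y=S^3$. Otherwise $m\ge1$, and by Corollary~\ref{bplus} the manifold $V=W_{m-1}\cup P$ is simply connected and $b^+$-minimizing, with $b^+(V)=m$. Proposition~\ref{carve} gives a homology sphere $Y$ with $\emb(Y)\le n$. By Lemma~\ref{rank} every spin filling of $Y$ has $b_2\ge n$. So every closed simply connected spin 4-manifold containing $Y$ has $b_2\ge2n$, and $\emb(Y)=n$.

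Now suppose that $w=1$, and take $Y$ from Theorem~\ref{taubes}, so that $\emb(Y)\le n$. Let $M=U_1\cup_Y-U_2$ be a closed simply connected spin 4-manifold with $b_2(M)<2n$. Since $b_2(M)$ is even, it is at most $2(n-1)$. By Theorem~\ref{taubes}(2), both $U_1$ and $U_2$ have $b_2=n-1$ and $b^+=m$. Therefore $\rho_Y$ extends over both of them, and by van Kampen's theorem it extends to a nontrivial representation of $\pi_1(M)$. This is a contradiction, and so $\emb(Y)=n$.
\end{proof}

For even $n$ there are also examples given directly by surgery on links with $n$ components.

\begin{example}
Let $m=8k+j\ge1$ with $0\le j\le7$, and let $p=6l-1$ be a prime congruent to $-1$ modulo $24\cdot m!$. The list $(1/2,1/3,l/p)$ is admissible, so $m$ copies of $\Sigma(2,3,p)$ form a gapped family by Lemma~\ref{gap}. The nucleus $N(l)$ is obtained by attaching 2-handles to $B^4$ along a 0-framed right-handed trefoil and a $(-l)$-framed meridian. Its boundary is $-\Sigma(2,3,p)$~\cite{GS}, and its intersection form is $H$ because $l$ is even. Adding $m-1$ handles of index 3 to $\natural_mN(l)$ separates the summands of its boundary, and the result is $b^+$-minimizing by Corollary~\ref{bplus}.

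Since $mH\cong\Lambda_{k,j}\oplus k(-E_8)$, after handle slides the diagram of $\natural_mN(l)$ contains a sublink with linking matrix $\Lambda_{k,j}$. Let $Y$ be the result of surgery on this sublink. The double of the corresponding 2-handlebody is $\#_{8k+2j}S^2\times S^2$, so Lemma~\ref{rank} gives $\emb(Y)=8k+2j$. When $k=0$ this shows that $\emb(\#_j\Sigma(2,3,p))=2j$ for $1\le j\le7$.
\end{example}

In our examples $\emb(Y)$ exceeds the least second Betti number of a spin filling by at most one, and we do not know whether the difference can be larger. The simplest case is the following.

\begin{question}
Is $\emb$ bounded on the homology spheres that bound integral homology balls?
\end{question}

\begin{thebibliography}{McD26}

\bibitem[AGL]{AGL} P. Aceto, M. Golla, and K. Larson, \emph{Embedding 3-manifolds in spin 4-manifolds}, J. Topol. \textbf{10} (2017), 301--323; arXiv:1607.06388.

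\bibitem[Dae]{Dae} A. Daemi, \emph{Chern--Simons functional and the homology cobordism group}, Duke Math. J. \textbf{169} (2020), 2827--2886.

\bibitem[DLME]{DLME} A. Daemi, X. Liu, and M. Miller Eismeier, \emph{Instantons, indefinite 4-manifolds, and Dehn surgery}, arXiv:2608.27904.

\bibitem[Don86]{Don86} S. K. Donaldson, \emph{Connections, cohomology and the intersection forms of 4-manifolds}, J. Differential Geom. \textbf{24} (1986), 275--341.

\bibitem[Don02]{Don02} S. K. Donaldson, \emph{Floer homology groups in Yang--Mills theory}, Cambridge Tracts in Mathematics 147, Cambridge University Press, 2002.

\bibitem[FS85]{FS85} R. Fintushel and R. J. Stern, \emph{Pseudofree orbifolds}, Ann. of Math. \textbf{122} (1985), 335--364.

\bibitem[FS90]{FS90} R. Fintushel and R. J. Stern, \emph{Instanton homology of Seifert fibred homology three spheres}, Proc. London Math. Soc. \textbf{61} (1990), 109--137.

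\bibitem[Fre]{F} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[Fr\o]{Fro} K. A. Fr\o yshov, \emph{Mod 2 instanton homology and 4-manifolds with boundary}, preprint, 2023.

\bibitem[Fur90]{Fur90} M. Furuta, \emph{Homology cobordism group of homology 3-spheres}, Invent. Math. \textbf{100} (1990), 339--355.

\bibitem[Fur01]{Fur01} M. Furuta, \emph{Monopole equation and the $\frac{11}{8}$-conjecture}, Math. Res. Lett. \textbf{8} (2001), 279--291.

\bibitem[GS]{GS} R. E. Gompf and A. I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Graduate Studies in Mathematics 20, American Mathematical Society, 1999.

\bibitem[Kaw]{Kaw} A. Kawauchi, \emph{The imbedding problem of 3-manifolds into 4-manifolds}, Osaka J. Math. \textbf{25} (1988), 171--183.

\bibitem[Kro]{Kro} P. B. Kronheimer, \emph{Four-manifold invariants from higher-rank bundles}, J. Differential Geom. \textbf{70} (2005), 59--112.

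\bibitem[KM]{KM} P. B. Kronheimer and T. S. Mrowka, \emph{Knot homology groups from instantons}, J. Topol. \textbf{4} (2011), 835--918.

\bibitem[McD22]{McD22} C. McDonald, \emph{Surface slices and homology spheres}, preprint, 2022.

\bibitem[McD26]{McD26} C. McDonald, \emph{An embedding into $S^2\times S^2$}, arXiv:2607.27619.

\bibitem[ME]{ME} M. Miller Eismeier, \emph{Equivariant instanton homology}, arXiv:1907.01091.

\bibitem[NZ]{NZ} W. D. Neumann and D. Zagier, \emph{A note on an invariant of Fintushel and Stern}, Geometry and topology, Lecture Notes in Math. 1167, Springer, 1985, 241--244.

\bibitem[Sto]{Sto} R. Stong, \emph{A structure theorem and a splitting theorem for simply-connected smooth 4-manifolds}, Math. Res. Lett. \textbf{2} (1995), 497--503.

\bibitem[Tau]{Tau} C. H. Taubes, \emph{Gauge theory on asymptotically periodic 4-manifolds}, J. Differential Geom. \textbf{25} (1987), 363--430.

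\end{thebibliography}

\end{document}
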